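\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{hyp}{Hypothesis}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\bB}{\mathbb{B}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\Wd}{{\textstyle\bigwedge^d}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\ord}{ord}
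\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\col}{col}
\DeclareMathOperator{\Fitt}{Fitt}

\begin{document}
\title{Explicit Reciprocity for $p$-adic Rubin-Stark Elements\\ and the Congruence Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a CM field, abelian over a totally real field $k$, and let $p$ be an odd prime. Solomon's Congruence Conjecture predicts an explicit reciprocity law for the Rubin-Stark element of $K^+/k$. We construct a canonical $p$-adic counterpart of this element, whose regulator is given by $p$-adic $L$-functions at $s=1$. We prove the reciprocity law for it with no restriction on $k$, on $[K:k]$ or on ramification. It follows that, granted the Rubin-Stark Conjecture, the Congruence Conjecture in a cyclotomic tower is equivalent to the $p$-adic Stark Conjecture at $s=1$ in that tower. We also deduce the Congruence Conjecture for every absolutely abelian $K$ and for several families of non-abelian fields.
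\end{abstract}

\section{Introduction}
Let $k$ be a totally real number field of degree $d$. Let $K$ be a CM field which is abelian over $k$ with group $G$, let $K^+$ be its maximal real subfield and put $\bar G=\Gal(K^+/k)$. We fix an odd prime $p$ and a finite set $S$ of places of $k$ containing the infinite places, the places above $p$ and those ramified in $K$.

In~\cite{So} Solomon combined a $p$-adic regulator with the values at $s=1$ of the odd $L$-functions of $K/k$. This gives a map $\fs_{K/k,S}$ from the $d$th exterior power of the semilocal principal units of $K$ to $\Q_pG$. His Integrality Conjecture (IC) says that the values lie in $\Z_pG$. His Congruence Conjecture (CC) says that if $\mu_{p^{n+1}}\subset K$, then modulo $p^{n+1}$ they are the Hilbert symbols of the Rubin-Stark element $\eta_{K^+/k,S}$. He proved the IC when $p\nmid|G|$. He proved the CC when $k=\Q$ and, under a hypothesis on ramification indices, when $K/\Q$ is abelian. The CC has since been checked numerically~\cite{RS} and incorporated in wider conjectures~\cite{BKS,BBS}. As far as we know, every case proved so far either reduces to cyclotomic units or has both sides equal to zero.

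We prove the reciprocity law in general, for a canonical element $\eta^{(p)}_{K^+/k,S}$ of the $p$-adic Rubin lattice. The $p$-adic regulator of this element is related to $L_p(1,\chi)$ exactly as the real regulator of $\eta_{K^+/k,S}$ is related to $L(1,\chi)$. What remains of the CC in a cyclotomic tower is therefore the $p$-adic Stark Conjecture at $s=1$, a statement about one character at a time. We do not prove that conjecture, and so we do not prove the CC in general. Its known cases remove Solomon's hypothesis for absolutely abelian fields and give non-abelian cases of the CC.

The closest earlier construction is that of Burns and Sano~\cite{BS}. For $p$ unramified in $k$, they obtain an Euler system of rank $d$ by pulling back the Deligne-Ribet $p$-adic $L$-function along a determinant of Coleman maps. We need such a map, with its values at all characters of finite order, for arbitrary ramification. Its existence is part of Kato's local $\varepsilon$-conjecture for characters of a $p$-adic field $F$. See~\cite{Ve} for $F=\Q_p$, and~\cite{Br} for a version at finite level and its tame case. We first interpolate along the Lubin-Tate character variety of Schneider and Teitelbaum~\cite{ST}, using a theorem of Berger~\cite{Be} and a residue formula of Schneider and Venjakob~\cite{SV}. We then estimate at very ramified characters and apply a maximum principle. Twisting by very ramified characters is a device of Deligne~\cite{De}. The global input is the theorem of Dasgupta and Kakde~\cite{DK}, together with Wiles' method~\cite{Wi} of avoiding trivial zeros by auxiliary primes.

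Section~\ref{s:def} gives the definitions, Section~\ref{s:conj} the conjectures and Section~\ref{s:res} our results. The Coleman map is constructed in Sections~\ref{s:loc} and~\ref{s:col}. Section~\ref{s:fitt} interprets $\fs_{K/k,S}$ by Fitting ideals and Section~\ref{s:pf} completes the proofs.

We use the following conventions. We fix an isomorphism of $\mathbb{C}$ with $\mathbb{C}_p$ and call both fields $C$. The valuation $v$ on $C$ has $v(p)=1$ and valuation ring $\cO$. The valuation of a power series or group-ring element is the infimum over its coefficients. We write $\cO[[\cG]]$ for the $\cO$-valued measures on a profinite group $\cG$. If $\chi$ is a character of a group acting on $M$, then $M_\chi=M\otimes_\chi C$, and $e_\chi$ is the idempotent of $\chi$. A hat on a multiplicative group denotes $p$-completion, and superscripts $\pm$ refer to complex conjugation. Reciprocity maps send uniformisers to arithmetic Frobenius elements, and are often omitted from the notation. We put $\xi_m=\exp(2\pi i/m)$ and write $\kappa$ for the $p$-adic cyclotomic character. Finally, $*$ and $\#$ are the linear involutions with $g^*=g^{-1}$ and $g^\#=\kappa(g)g^{-1}$. At a finite level containing $\mu_{p^m}$, the latter is defined modulo $p^m$.

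\section{The Main Objects}\label{s:def}
For $m\geq1$ we put $K_m=K(\mu_{p^m})$ and $G_m=\Gal(K_m/k)$. We put $K_\infty=\bigcup K_m$, $\cG=\Gal(K_\infty/k)$ and $\Lambda=\Z_p[[\cG]]$, with total ring of fractions $Q(\Lambda)$. We write $K_{(p)}$ for $K\otimes\Q_p$ and $U^1(K_{(p)})$ for its principal units. Taking limits under the norm, we set
\[
\cU=\varprojlim\widehat{K_{m,(p)}^\times},\qquad \cU^1=\varprojlim U^1(K_{m,(p)}).
\]

\subsection{The Map $\fs_{K/k,S}$}
Fix left coset representatives $\tau_1,\dots,\tau_d$ for $\Gal(\bar\Q/k)$ in $\Gal(\bar\Q/\Q)$ and put $\tau=\tau_1\cdots\tau_d$. Each $\tau_i$ gives a map $K_{(p)}\to C$. Using Iwasawa's logarithm, we define on $\widehat{K_{(p)}^\times}$
\begin{equation}\label{e:reg}
\ell_i(u)=\sum_{g\in G}\log_p(\tau_ig^{-1}u)\,g,\qquad R_p(u_1\wedge\dots\wedge u_d)=\det(\ell_i(u_j)).
\end{equation}
The map $\fs=\fs_{K/k,S}$ on $\bigwedge^d_{\Z_pG}U^1(K_{(p)})^-$ is defined by
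\[
\chi(\fs(\theta))=(i/\pi)^dL_S(1,\chi)\,\chi(R_p(\theta))\qquad\text{for all odd }\chi.
\]
It takes values in $\Q_pG^-$ and is compatible with norms as $K$ varies \cite[\S\S2.4, 5]{So}.

\subsection{Rubin-Stark Elements}
Let $U_S$ be the group of $S$-units of $K^+$. For even $\chi$, the dimension $r_S(\chi)$ of $(U_S)_\chi$ is at least $d$. If $\chi\neq1$, it equals $d$ exactly when $\chi$ is non-trivial on the decomposition group of each finite place in $S$. If $\chi=1$, it equals $d$ exactly when $S$ contains a single finite place.

Define $R_\infty$ on $\bigwedge^d_{\Z\bar G}U_S$ as in~\eqref{e:reg}, with $\log|\cdot|$ in place of $\log_p$ and still summing over $G$. The Rubin-Stark element $\eta=\eta_{K^+/k,S}\in C\otimes\bigwedge^d_{\Z\bar G}U_S$ has $\eta_\chi=0$ if $r_S(\chi)>d$, and otherwise
\[
\chi(R_\infty(\eta))=2^d\lim_{s\to0}s^{-d}L_S(s,\chi^{-1})\neq0 .
\]
Homomorphisms $f_1,\dots,f_d$ from $U_S$ to $\Z$ (or $\Z_p$) give a linear map
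\[
\Delta_{f_1,\dots,f_d}(\epsilon_1\wedge\dots\wedge\epsilon_d)=\det\Big(\sum_{g\in\bar G}f_j(g^{-1}\epsilon_i)g\Big).
\]
The Rubin lattice $\Lambda_{0,S}$ consists of the elements of $\Q\otimes\Wd U_S$ on which $\Delta_{f_1,\dots,f_d}$ has its value in $\Z\bar G$ for all $f_j\in\Hom(U_S,\Z)$.

\subsection{Hilbert Symbols}\label{s:hilb}
For $\alpha,\beta\in K_{m,(p)}^\times$, let $[\alpha,\beta]_m\in\Z/p^m$ be the sum, over the primes above $p$, of the exponents of $\xi_{p^m}$ in the Hilbert symbols $(\beta^{1/p^m})^{\rec(\alpha)-1}$. Suppose that $K=K_{n+1}$, and identify $\Z_p\bar G$ with $\Z_pG^+$. Given $u_1,\dots,u_d\in U^1(K_{(p)})$, choose lifts $f_j\in\Hom(U_S,\Z_p)$ of the maps $[\,\cdot\,,u_j]_{n+1}$. For $\eta'\in\Z_p\Lambda_{0,S}$, the pairing of \cite[\S2.3]{So} is
\[
H_{K/k,n}(\eta',u_1\wedge\dots\wedge u_d)=\big(2^d\Delta_{f_1,\dots,f_d}(\eta')\bmod p^{n+1}\big)^\#\in(\Z/p^{n+1})G^- .
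\]
It does not depend on the lifts.

For $\alpha\in\widehat{K_{m,(p)}^\times}$ and $u\in\cU$ we put
\begin{equation}\label{e:pair}
[\alpha,u]=\lim_{m'}[\alpha,u_{m'}]_{m'}\in\Z_p,\qquad \pair{\alpha}{u}=\sum_{g\in G_m}[g^{-1}\alpha,u]\,g .
\end{equation}
In the limit over $m$ we get a pairing $\cU\times\cU\to\Lambda$, which is linear on the left and $\#$-linear on the right. We extend such pairings to $d$th exterior powers by determinants.

\subsection{Local Constants}
Let $w$ be a finite place of $k$, with local different $\fd_w$. We use the character $\psi(x)=\exp(-2\pi i\{\Tr x\})$ of $k_w$, where braces denote the fractional part, and the self-dual measure $dx$. Let $\delta$ be a quasi-character of $k_w^\times$ with conductor exponent $a$. We write $\delta(w)$ for its value at a uniformiser if $a=0$, and put $\delta(w)=0$ otherwise. Put
\[
I_j(\delta)=\int_{\ord x=-j-\ord\fd_w}\delta^{-1}(x)\psi(x)\frac{dx}{|x|}.
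\]
Tate's factor $\varepsilon_w(\delta)$ at $s=1$ is $I_a(\delta)$ if $a>0$, and is $\delta(\fd_w)N\fd_w^{-1/2}$ if $a=0$. We have
\[
\gamma_w(\delta):=\varepsilon_w(\delta)\,\frac{1-\delta(w)/Nw}{1-\delta^{-1}(w)},\qquad \gamma_w(\delta)\gamma_w(\delta^{-1}|\cdot|^{-1})=\delta(-1).
\]
Let $\rho$ have finite order and conductor exponent $a\geq2$. Choose $b$ with $\rho(1+x)=\psi(bx)$ for $\ord x\geq a/2$. Then $|b|^{1/2}\gamma_w(\rho)$ is a root of unity and
\begin{equation}\label{e:stat}
\gamma_w(\rho)\gamma_w(\rho^{-1})=\rho(-1)|b|^{-1},\qquad \gamma_w(\chi\rho)=\chi(b)^{-1}\gamma_w(\rho)
\end{equation}
for every $\chi$ of conductor exponent at most $a/2$ (see \cite[\S4]{De} and \cite[\S1]{Ta2}). An example is given, for $b\in\Q_p$, by the Galois character
\[
\nu_b(g)=\exp(2\pi i\{b\log_p\kappa(g)\}).
\]
At each $w\mid p$ it equals $\psi(b\log_pu)$ on units $u$. So \eqref{e:stat} applies with this same $b$ when $v(b)\ll0$.

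Let $\iota\in\cG$ be the image of $-1\in k_{(p)}^\times$, and put
\[
\gamma_p=\prod_{w\mid p}\gamma_w,\qquad \gamma'=\prod_{w\in S,\ w\nmid p\infty}\gamma_w\prod_{w\notin S}\varepsilon_w .
\]
As a function of continuous characters of $\cG$, $\gamma'$ is the quotient of a bounded measure by a non-zero-divisor of $\Lambda$. For odd $\chi$, the functional equation gives
\begin{equation}\label{e:Fminus}
(i/\pi)^dL_S(1,\chi)=(-1)^dL(0,\chi^{-1})\prod_{w\nmid\infty}\varepsilon_w(\chi)\prod_{w\in S,\ w\nmid\infty}(1-\chi(w)/Nw).
\end{equation}
For even $\chi\neq1$ with $r_S(\chi)=d$, it gives
\begin{equation}\label{e:Fplus}
\gamma_p(\chi)\,\chi(R_\infty(\eta))=\chi(\iota)\gamma'(\kappa\chi^{-1})L_S(1,\chi).
\end{equation}

\section{Statements of the Conjectures}\label{s:conj}
By the Rubin-Stark Conjecture $RSC(K^+/k,S,p)$ we mean the assertion that $\eta_{K^+/k,S}$ lies in $\Z_{(p)}\Lambda_{0,S}$. The two conjectures of \cite[\S3]{So} are as follows.

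\medskip\noindent\textbf{Conjecture} $IC(K/k,S,p)$. \emph{The values of $\fs_{K/k,S}$ lie in $\Z_pG^-$.}

\medskip\noindent\textbf{Conjecture} $CC(K/k,S,p,n)$. \emph{Let $\mu_{p^{n+1}}\subset K$, and assume $IC(K/k,S,p)$ and $RSC(K^+/k,S,p)$. Then every $\theta\in\Wd U^1(K_{(p)})^-$ satisfies}
\[
\fs_{K/k,S}(\theta)\equiv\kappa(\tau)H_{K/k,n}(\eta_{K^+/k,S},\theta)\pmod{p^{n+1}}.
\]

Let $\lambda_\infty$ and $\lambda_p$ be the maps on $C\otimes O_{K^+}^\times$ which send a unit to the vectors of real and $p$-adic logarithms of its conjugates. Both have values in the hyperplane of vectors with sum zero, and $\lambda_\infty$ is an isomorphism onto it. For even $\chi$, let $\Omega(\chi)$ be the determinant of $\lambda_\infty^{-1}\lambda_p$ on the $\chi$-component. Leopoldt's Conjecture for $K^+$ says that no $\Omega(\chi)$ vanishes. We write $L_S^*(1,\chi)$ and $L_{p,S}^*(1,\chi)$ for the values at $s=1$ of the complex and $p$-adic $L$-functions, or for their residues if $\chi=1$. The $p$-adic Stark Conjecture is attributed to Serre. We take the formula of~\cite{JN}, but do not include Leopoldt's Conjecture in the statement.

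\medskip\noindent\textbf{Conjecture} $PS(\chi)$. \quad $L_{p,S}^*(1,\chi)=\Omega(\chi)L_S^*(1,\chi)$.

\section{The Results}\label{s:res}
\subsection{The Reciprocity Law}
\begin{thm}\label{t:main}
Conjecture $IC(K/k,S,p)$ holds. If $\mu_p\subset K$, there is a canonical element $\eta^{(p)}=\eta^{(p)}_{K^+/k,S}$ of $\Z_p\Lambda_{0,S}$ with the following properties.
\begin{enumerate}
\item[(i)] If $\mu_{p^{n+1}}\subset K$, then every $\theta\in\Wd U^1(K_{(p)})^-$ satisfies
\[
\fs_{K/k,S}(\theta)\equiv\kappa(\tau)H_{K/k,n}(\eta^{(p)},\theta)\pmod{p^{n+1}}.
\]
\item[(ii)] If $r_S(\chi)>d$, then $\eta^{(p)}_\chi=0$.
\item[(iii)] If $r_S(\chi)=d$ and we write $\eta^{(p)}_\chi=t_\chi\eta_\chi$ with $t_\chi\in C$, then
\[
L_{p,S}^*(1,\chi)=t_\chi\,\Omega(\chi)L_S^*(1,\chi).
\]
\end{enumerate}
\end{thm}

\subsection{The CC and the $p$-adic Stark Conjecture}
\begin{thm}\label{t:tower}
Suppose that $RSC(K_m^+/k,S,p)$ holds for all $m\geq1$. The following are equivalent.
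\begin{enumerate}
\item[(i)] $CC(K_m/k,S,p,m-1)$ holds for all $m\geq1$.
\item[(ii)] $\eta_{K_m^+/k,S}=\eta^{(p)}_{K_m^+/k,S}$ for all $m\geq1$.
\item[(iii)] $PS(\chi)$ holds for all even characters $\chi$ of $\cG$ of finite order with $r_S(\chi)=d$.
\item[(iv)] $PS(\chi)$ holds for all but finitely many even characters $\chi$ of $\cG$ of finite order.
\end{enumerate}
\end{thm}
At a single level we use the following condition.
\begin{hyp}\label{h:1}
Either no prime above $p$ splits in $K/K^+$, or Leopoldt's Conjecture holds for $K^+$ and $p$.
\end{hyp}
\begin{thm}\label{t:level}
Suppose that $\mu_{p^{n+1}}\subset K$, that Hypothesis~\ref{h:1} holds and that $PS(\chi)$ holds for each even character $\chi$ of $G$ with $r_S(\chi)=d$. Then $CC(K/k,S,p,n)$ holds.
\end{thm}

\subsection{New Cases of the CC}
\begin{thm}\label{t:cases}
Let $\mu_{p^{n+1}}\subset K$. If $K/\Q$ is abelian, then $CC(K/k,S,p,n)$ holds. Under Hypothesis~\ref{h:1} it also holds in each of these cases:
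\begin{enumerate}
\item[(a)] $K^+=k$;
\item[(b)] $\bar G$ has exponent $2$ and $k/\Q$ is abelian;
\item[(c)] $k$ is quadratic, $\bar G$ is cyclic and $K^+/\Q$ is dihedral of degree $6$ or $8$.
\end{enumerate}
\end{thm}
The first assertion is Theorem~5 of~\cite{So} without its Hypothesis~4. Case (a) was left open in \cite[\S4.7]{So}, where computations and partial results of Bovey are reported. That section settles it when $S$ has more than one finite place. So for $K^+=k$ the CC is now known unless $k$ has a single prime above $p$, this prime splits in $K$, and Leopoldt's Conjecture fails for $k$.

\section{A Local Interpolation Theorem}\label{s:loc}
In this section $F\subset C$ is an extension of $\Q_p$ of degree $d$, with residue field of order $q$ and different $\fd_F$. We take coset representatives $\tau_1=1,\tau_2,\dots,\tau_d$ for $G_F$ in $G_{\Q_p}$. Let $\cD$ be the Galois group over $F$ of the compositum of the maximal abelian pro-$p$ extension with any finite abelian extension containing $\mu_p$. Put $\Lambda_F=\Z_p[[\cD]]$.

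Let $\cK$ be the Iwasawa cohomology complex of $\Z_p(1)$ in this tower. It is a perfect complex of $\Lambda_F$-modules and commutes with base change. By local duality $\cK[2]$ computes the homology of $G_F$, and is dual to $R\Gamma(F,\Lambda_F)$ for the tautological action (see \cite{Ne} for this formalism). Fix a basis $z$ of $\det^{-1}\cK$.

Let $\delta\neq1,\kappa$ be a character of $\cD$ with values in a finite extension $E$ of $\Q_p$. Then $\cK\otimes^L_\delta C$ has a single cohomology group $H_\delta$, which has dimension $d$ and is dual to $H^1(F,E(\delta))\otimes_EC$. So $z$ gives a basis $z_\delta$ of $\Wd H_\delta$, and we write $z^\vee_\delta$ for the dual basis. If $\chi\neq1$ factors through a finite group $\Gal(L/F)$, then $H_\chi=U^1(L)_\chi$. Formula~\eqref{e:reg} then gives a basis $\ell_1,\dots,\ell_d$ of the dual of $H_\chi$, with determinant $R_p$. Let $\gamma$ be the local factor for $F$.

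\begin{thm}\label{t:loc}
The function $\Psi(\chi)=\big(\gamma(\chi)R_p(z_\chi)\big)^{-1}$ on non-trivial characters of finite order is interpolated by a measure $\Psi\in\cO[[\cD]]$.
\end{thm}

For $s\in\cD$ put $D_s=(s-1)(s-\kappa(s))$. This element kills $H^2(\cK)=\Z_p$ and $H^2(F,\Lambda_F)$. After it is inverted, $\cK$ therefore becomes a projective module in degree $1$, with dual $H^1(F,\Lambda_F)[1/D_s]$. Hence there are an integer $N$ and finitely many $\Lambda_F$-valued cocycles such that
\begin{equation}\label{e:z}
\delta(D_s)^N z_\delta^\vee=\sum c_{1,\delta}\wedge\dots\wedge c_{d,\delta}\qquad\text{whenever }\delta(D_s)\neq0.
\end{equation}

\subsection{Sen Operators}
Suppose that $E$ contains the conjugates of $F$. A cocycle $c$ with values in $E(\delta)$ defines a representation $W_c=\left(\begin{smallmatrix}\delta&c\\0&1\end{smallmatrix}\right)$. Its Sen operator has entries in $E\otimes_{\Q_p}C$. Let $-\vartheta_i(c)$ be the image of the upper right entry under $x\otimes y\mapsto x\tau_i(y)$. It is linear in $c$. For a $\Lambda_F$-valued cocycle $c$, the function $\delta\mapsto\vartheta_i(c_\delta)$ is rigid analytic over $C$, by Sen's theory in families \cite{Sen2}.

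We recall a result of Tate \cite[Ch.~III, Appendix]{Se}. If an additive character of $G_M$ is given on units by $u\mapsto\Tr_{M/\Q_p}(\beta\log_pu)$ with $\beta\in E\otimes M$, then the upper right entry of its Sen operator is $-\beta$. Apply this to the restriction of a cocycle for $\chi$ to a finite abelian extension $M$ which splits $\chi$. Here $g^{-1}\beta=\chi(g)\beta$, and expanding the trace gives $c(u)=\sum_i\vartheta_i(c)\ell_i(u)$. So the $\vartheta_i$ form the basis of $H_\chi$ dual to the $\ell_i$, and
\begin{equation}\label{e:Psi}
\Psi(\chi)=\gamma(\chi)^{-1}z_\chi^\vee(\vartheta_1\wedge\dots\wedge\vartheta_d).
\end{equation}

Now let $\delta$ be locally $F$-analytic on $O_F^\times$. Its Sen weights at $\tau_2,\dots,\tau_d$ vanish. So $\vartheta_2,\dots,\vartheta_d$ kill coboundaries and define elements of $H_\delta$. Each imposes at most one $E$-linear condition on $c$, because $H^1(G_F,C)$ has dimension one. They all vanish on $c$ exactly when $W_c$ is \emph{$F$-analytic}, that is, when $C\otimes_{F,\sigma}W_c$ is a trivial semilinear representation for every embedding $\sigma\neq1$.

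\subsection{Interpolation on the Lubin-Tate Disc}
Call a uniformiser $\varpi$ \emph{good} if $\kappa(\varpi)=q/N_{F/\Q_p}\varpi$ has infinite order. Fix a good $\varpi$, a Lubin-Tate group $\cF$ for it and a generator $(t_n)$ of the Tate module. Let $\bB$ be the open unit disc over $C$. By \cite{ST} there is a homomorphism $\mathcal E:\cF\to\mathbb{G}_m$ over $\cO$ with two properties. First, the maps $a\mapsto\mathcal E([a]x)$ for $x\in\bB$ are exactly the locally $F$-analytic characters of $O_F$, each occurring once. Second, the formula $h(T)=\int\mathcal E([a]T)\,d\lambda_h(a)$ identifies analytic functions $h$ on $\bB$ with locally $F$-analytic distributions $\lambda_h$ on $O_F$.

Fix $j_0$ with $p^{j_0}\log_pO_F^\times\subset O_F$. For $x\in\bB$ define a character $\rho_x$ of $\cD$ by $\rho_x(\varpi)=1$ and $\rho_x(a)=\mathcal E([p^{j_0}\log_pa]x)$ for $a\in O_F^\times$.

\begin{lemma}\label{l:LT}
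Let $\chi$ have finite order, with $\alpha:=\chi(\varpi)\neq1$. There is a bounded analytic function on $\bB$ whose value at each torsion point $x$ is $\Psi(\chi\rho_x)$.
\end{lemma}
\begin{proof}
Write $\delta=\chi\rho_x$. Let $F'/F$ be unramified of degree $r$, the order of $\alpha$, with Frobenius $\phi$. Put $F'_\infty=\bigcup F'(t_n)$ and $\cU'=\varprojlim U^1(F'(t_n))$. Since $\alpha\neq1$, inflation-restriction and class field theory show that $H^1(F,E(\delta))$ injects into $\Hom(\cU',E)$. So $\cU'$ spans $H_\delta$.

\emph{Step 1: a functional on $\cU'$.} For $u\in\cU'$ let $g_u\in O_{F'}[[T]]^\times$ be the Coleman series \cite[Ch.~I]{dS}. Thus $g_u^{\phi^{-n}}(t_n)=u_n$ and $\prod_{t\in\cF[\varpi]}g_u(T+_\cF t)=g_u^\phi([\varpi]T)$. The function $h_u=\sum_{j\bmod r}\alpha^j\log g_u^{\phi^{-j}}$ lies in
\[
\cV=\Big\{h:\ \sum_{t\in\cF[\varpi]}h(T+_\cF t)=\alpha\,h([\varpi]T)\Big\}=\big\{h:\ q\lambda_h|_{\varpi O_F}=\alpha\,\varpi_*\lambda_h\big\}.
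\]
On $\cV$, restriction of $\lambda_h$ to $O_F^\times$ is the operator $h\mapsto h-\alpha q^{-1}h\circ[\varpi]$. This operator is invertible on every closed disc about $0$. Indeed, a geometric series inverts it on functions vanishing to high order at $0$. On the quotient its eigenvalues are $1-\alpha\varpi^j/q$, which are non-zero as $\varpi$ is good. Hence $\cV$ is topologically isomorphic to the space of distributions on $O_F^\times$.

Put $\col_\delta(u)=\int_{O_F^\times}\delta^{-1}d\lambda_{h_u}$. This is analytic in $x$. Suppose that $\delta$ has finite order, and let $n$ be the maximum of $1$ and its conductor exponent. From the definition of $h_u$,
\[
\sum_{a\in(O_F/\varpi^n)^\times}\delta(a)h_u([a]t_n)=\alpha^n\ell_1(u).
\]
If $\delta$ is ramified, the left side is $\col_\delta(u)$ times the Gauss sum $\sum_a\delta(a)\mathcal E([a]t_n)$. If $\delta$ is unramified, the left side is $(\alpha-1)h_u(0)$, while $\col_\delta(u)=(1-\alpha/q)h_u(0)$. Choose $b_0\in F^\times$ with $\mathcal E([a]t_n)=\psi(-b_0a/\varpi^n)$ for all $a$ and $n$. In both cases we get
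\begin{equation}\label{e:col}
\col_\delta(u)=N\fd_F^{1/2}\,\delta(b_0)\gamma(\delta)\ell_1(u).
\end{equation}

\emph{Step 2: a residue formula.} Let $\mathbf A$ be the $p$-adic completion of $O_{F'}((T))$, with $\varphi(y)=y^\phi([\varpi]T)$. Its residue field is the field of norms of $F'_\infty$, in which $g_u$ reduces to $u$. For $y\in\mathbf A$, solve $\varphi Y-Y=y$ in the completed maximal unramified extension and put $(y,u)=\rec(u)Y-Y$. We claim that
\begin{equation}\label{e:witt}
(y,u)=\Tr_{F'/F}\res(y\,d\log g_u).
\end{equation}
For $F'=F$ this is in \cite{SV}. In general, both sides are unchanged by $y\mapsto\varphi y$, the right side by the norm relation for $g_u$. Since $g_u=(Tg_u)/T$, it suffices to show, for each parameter $Z$ of $O_{F'}[[T]]$ and each $n$, that
\[
(\varphi^Ny,\bar Z)\equiv\Tr_{F'/F}\res(\varphi^Ny\,dZ/Z)\pmod{\varpi^n}\qquad\text{for }N\gg0 .
\]
As $\varpi^N$ divides $d(\varphi^Ny)$, the series $\varphi^Ny$ is congruent modulo $\varpi^n$ to a Laurent series in $Z^{q^n}$. In the ramified Witt vectors, $Z^{q^n}$ is congruent to its Teichm\"uller representative. So $\varphi^Ny$ is congruent to an $O_F$-linear combination of Teichm\"uller representatives of monomials in $\bar Z$. By Witt's classical residue formula, the non-constant monomials pair trivially with $\bar Z$ and a constant contributes its trace. This proves \eqref{e:witt}.

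\emph{Step 3: analytic classes.} Suppose that $\delta$ has values in a finite extension $E$ of $\Q_p$, and that $\vartheta_2,\dots,\vartheta_d$ vanish on $c$. Berger's theorem \cite[Thm.~10.1]{Be} says that the Lubin-Tate $(\varphi,\Gamma)$-module of an $F$-analytic representation is overconvergent. We may therefore lift $1$ to the overconvergent module of $W_c$. This gives an overconvergent $Y$ such that $y=\varphi Y-Y$ and all $y_g=\delta(g)gY-Y-c(g)$ lie in the overconvergent module of $E(\delta)$.

That module consists of overconvergent Laurent series over $F'\otimes_FE$ on whose coefficients $\phi$ acts by $\alpha^{-1}$. We map the coefficients to $C$ by multiplication. For $g$ fixing $F'_\infty$ we have $c(g)=gY-Y$, so \eqref{e:witt} gives $c(u)=\res(y\,dh_u)$. Taking $g$ above $a\in O_F^\times$, we also have
\[
\delta(a)\,y\circ[a^{-1}]-y=\alpha^{-1}y_g\circ[\varpi]-y_g .
\]
The right side has zero residue against $dh$ for every $h\in\cV$. So the continuous functional $h\mapsto\res(y\,dh)$ on $\cV$ is multiplied by $\delta(a)^{-1}$ when $h$ is replaced by $h\circ[a]$. Dirac measures span a dense subspace of the distributions on $O_F^\times$. Hence $c$ is a multiple of $\col_\delta$ on $\cU'$.

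The common kernel of $\vartheta_2,\dots,\vartheta_d$ has dimension at least one. We conclude that it has dimension exactly one, and that $\col_\delta$ is non-zero and spans it.

\emph{Step 4: conclusion.} Put $A_u(x)=z_\delta^\vee(u\wedge\vartheta_2\wedge\dots\wedge\vartheta_d)$ and $B_u(x)=\col_\delta(u)$. By \eqref{e:z} with $s=\varpi$, the function $A_u$ is analytic on $\bB$. Call $x$ \emph{algebraic} if $\rho_x$ has values in $\bar\Q_p$. At such a point, Step~3 shows that $u\mapsto A_u(x)$ and $u\mapsto B_u(x)$ are non-zero and proportional. Algebraic points accumulate at $0$, so $A_uB_{u'}=A_{u'}B_u$ identically.

Neither family has a common zero at any other point. To see this, apply an element of a suitable fixed open subgroup of $G_F$ to the values of $\delta$. This conjugates the $A_u(x)$ up to a common non-zero factor, by the Galois invariance of the Sen operator. It does the same to the $B_u(x)$, since it changes $\mathcal E$ into $\mathcal E\circ[a]$ for a unit $a$. It also preserves $v(x)$. The orbit of a common zero is thus finite, and so the zero is algebraic by the Ax-Sen-Tate theorem.

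Therefore $A_u=hB_u$ for all $u$, with $h$ analytic and nowhere zero on $\bB$. Such a function is bounded. At torsion points, \eqref{e:Psi} and \eqref{e:col} give $\Psi(\delta)=N\fd_F^{1/2}\delta(b_0)h(x)$.
\end{proof}

\subsection{Very Ramified Characters}
Fix a finite quotient $\Gal(L/F)$ of $\cD$. For $\rho$ of $p$-power order and large conductor, put $\Psi_{L,\rho}=\sum_\chi\Psi(\chi\rho)e_\chi$, where $\chi$ runs over the characters of $\Gal(L/F)$.
\begin{lemma}\label{l:est}
As the conductor of $\rho$ tends to infinity, $\liminf v(\Psi_{L,\rho})\geq-d(v(\fd_F)+2)$. If $\rho$ is restricted to the characters $\nu_b$ with $v(b)$ even, then $\liminf v(\Psi_{L,\rho})\geq0$.
\end{lemma}
\begin{proof}
Take $b$ as in \eqref{e:stat} and put $m=\lceil-v(b)/2\rceil$. Let $M'$ be the compositum of $L(\mu_{p^m})$ with the field cut out by $\rho^{p^m}$. Let $M$ be the extension of $M'$ cut out by $\rho$. If $c$ is a $\Lambda_F$-valued cocycle, Tate's formula gives
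\[
\vartheta_i(c_{\chi\rho})=\sum_{g\in\Gal(M/F)}\chi\rho(g)\,\tau_i(g\beta).
\]
Here $\beta\in M$ is independent of $\chi$, and $\Tr_{M/\Q_p}(\beta y)\in\Z_p$ whenever $v(y)>1/(p-1)$.

On $\Gal(M/M')$ the character $\tau_i^{-1}\rho$ has values in $\mu_{p^m}\subset M'$. By Hilbert's Theorem~90 it is $g\mapsto g\omega/\omega$, with $\omega\in M$ and $0\leq v(\omega)<1/e(M'/\Q_p)$. The sum over the coset of $g$ is therefore $\chi\rho(g)\tau_i\big(\omega^{-1}\Tr_{M/M'}(\omega\,g\beta)\big)$. The trace here satisfies over $M'$ the same integrality condition as $\beta$ over $M$. Hence
\[
v\Big(\sum_\chi\vartheta_i(c_{\chi\rho})e_\chi\Big)\geq-v(\fd_{M'})-\frac1{p-1}-o(1).
\]

Fix generators of an open subgroup of $1+pO_F$ acting trivially on $L$. Let $s$ be one on which $\rho$ has largest order. Then $\chi\rho(D_s)$ is independent of $\chi$ and has valuation $o(1)$. Since $v(\gamma(\rho))=d\,v(b)/2$, equations \eqref{e:stat}, \eqref{e:z} and \eqref{e:Psi} give
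\[
v(\Psi_{L,\rho})\geq d\Big(-\frac{v(b)}2-v(\fd_{M'})-\frac1{p-1}\Big)-o(1).
\]
For large $m$ the conductor of $M'/F$ divides $p^m$, so $v(\fd_{M'})\leq v(\fd_F)+m$. This gives the first bound. In the second case $v(b)=-2m$ and $M'=L(\mu_{p^m})$. Then $v(\fd_{M'})=m-1/(p-1)+o(1)$ by \cite[\S3]{Ta1}.
\end{proof}

\subsection{Proof of Theorem~\ref{t:loc}}
A torsion point of a Lubin-Tate group has \emph{level} $n$ if its annihilator is $(\varpi^n)$.
\begin{lemma}\label{l:max}
Let $h\neq0$ be bounded and analytic on $\bB$, and let $P$ be an infinite arithmetic progression of positive integers. For any Lubin-Tate group,
\[
\liminf_{n\in P}\ \min_{x\text{ of level }n}v(h(x))=v(h).
\]
\end{lemma}
\begin{proof}
We may assume that $h(0)\neq0$. The Newton polygon of $h(x+T)$ gives $v(h(x))-v(h)=\sum_yv(x-y)$, where $y$ runs over the zeros of $h$ with multiplicity. In particular $\sum v(y)<\infty$. Points of level $n$ have valuation $v_n=v(\varpi)/(q^n-q^{n-1})$. Let $N_n$ be the number of zeros with $v(y)\geq v_n$. Then $\sum N_nq^{-n}<\infty$, so $\liminf_{n\in P}nN_nq^{-n}=0$.

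The zeros with $v(y)<v_n$ contribute $o(1)$ at every point of level $n$. For each other zero $y$, discard a point $x_y$ of level $n$ nearest to it. Summing over the remaining points $x$ of level $n$, we have
\[
\sum_xv(x-y)\leq\sum_xv(x-x_y)\leq nv(\varpi).
\]
The average of $v(h(x))-v(h)$ over these points is thus $O(nN_nq^{-n})+o(1)$.
\end{proof}

Let $\varpi$ be good and let $L$ be as above. By Lemma~\ref{l:LT}, the coefficients of
\[
\Phi_L(x)=\sum_{\chi(\varpi)\neq1}(\chi(\varpi)-1)\Psi(\chi\rho_x)e_\chi
\]
are bounded analytic functions of $x$. At torsion points of large level, $\Phi_L(x)=(\varpi-1)\Psi_{L,\rho_x}$. Lemmas~\ref{l:est} and~\ref{l:max} now give $v(\Phi_L(0))\geq-d(v(\fd_F)+2)$. This bound is independent of $L$.

The norm element of the subgroup generated by $\varpi$ kills $\Phi_L(0)$. So $\Phi_L(0)=(\varpi-1)y_L$, where $y_L$ obeys the same bound and is unique up to multiples of that norm element. As $L$ grows, the images of these norm elements at any fixed level tend to zero. Hence the $y_L$ converge to a bounded measure, which interpolates $\Psi(\chi)$ whenever $\chi(\varpi)\neq1$. For the same reason $\varpi-1$ is not a zero-divisor on bounded measures. The measure is therefore independent of $\varpi$. Every $\chi\neq1$ is non-trivial on some good uniformiser, so the measure interpolates all of $\Psi$.

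Finally, twist this measure by $g\mapsto(1+x)^{\log_p\kappa(g)/p}$ and project it to $\Gal(L/F)$. The result is bounded and analytic in $x$. Its values at the points of level $2m-1$ of $\hat{\mathbb G}_m$ are the $\Psi_{L,\nu_b}$ with $v(b)=-2m$. By the second part of Lemma~\ref{l:est} and Lemma~\ref{l:max}, it is integral. Taking $x=0$ proves the theorem.\qed

\section{The Coleman Map and the Hilbert Symbol}\label{s:col}
We return to the global notation. For each $\fp\mid p$, apply Section~\ref{s:loc} to $k_\fp$ and change base along $\cD\to\cG$. The sum of the resulting complexes is the semilocal Iwasawa complex, with $H^1=\cU$. The local bases give a basis $z$ of its inverse determinant. Thus each $u\in\Wd\cU$ has a coordinate $u/z\in Q(\Lambda)$.

Call a character of $\cG$ \emph{generic} if it has finite order and is non-trivial on each decomposition group above $p$. The regulator $R_p$ is the product of the local regulators, up to a fixed element of $\pm\cG$. Let $\Psi\in\cO[[\cG]]$ be the product of the local measures, adjusted by that element. Then
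\begin{equation}\label{e:uz}
\chi(u/z)=\chi(\Psi)\gamma_p(\chi)\chi(R_p(u))\qquad\text{for generic }\chi .
\end{equation}
The next result is a determinantal form of Perrin-Riou's reciprocity law~\cite{PR} over a ramified base.
\begin{thm}\label{t:rec}
The measure $\Psi$ is a unit of $\cO[[\cG]]$, and so is each of its local factors. The map $\Col(u)=\Psi^{-1}u/z$ satisfies $\chi(\Col(u))=\gamma_p(\chi)\chi(R_p(u))$ for generic $\chi$, and
\[
\kappa(\tau)\pair{u}{u'}=(-1)^d\iota\,\Col(u)\Col(u')^\#\qquad\text{for all }u,u'\in\Wd\cU.
\]
\end{thm}
\begin{proof}
It suffices to prove
\begin{equation}\label{e:goal}
\kappa(\tau)\Psi\Psi^\#\pair{u}{u'}=(-1)^d\iota\,(u/z)(u'/z)^\#
\end{equation}
for $u,u'\in\Wd\cU^1$ with $u/z,u'/z\in\Lambda$. Indeed, such elements span the exterior power over $Q(\Lambda)$. Also $\pair zz\in\Lambda^\times$, because the pairing is induced by the perfect local duality of complexes. So \eqref{e:goal} implies that $\Psi\Psi^\#$ is a unit.

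Let $m$ be large, let $b=a/p^{2m}$ with $a\in\Z_p^\times$, and put $\xi=\xi_{p^{2m}}$. Define ring homomorphisms $T_\pm:\cO[[\cG]]\to\cO G_m$ by $T_\pm(g)=\nu_{\pm b}(g)\bar g$. They factor through $G_{2m}$, and $T_+(y^\#)\equiv T_-(y)^\#$ modulo $p^m$. We write $\approx$ for congruence modulo $p^{m-O(1)}$. Here and below, constants do not depend on $m$ or $a$.

We claim that for $\alpha,\beta\in U^1(K_{2m,(p)})$ the elements $p^{-m}T_\pm\ell_i(\alpha)$ have bounded denominators, and
\begin{equation}\label{e:entry}
T_+\Big(\sum_{g\in G_{2m}}[g^{-1}\alpha,\beta]_{2m}\,g\Big)\approx a\sum_{i=1}^d\kappa(\tau_i)^{-1}\big(p^{-m}T_+\ell_i(\alpha)\big)\big(p^{-m}T_-\ell_i(\beta)\big)^\# .
\end{equation}

Let $O_m$ be the ring of integers of $K_{m,(p)}$. Its different has valuation $m-1/(p-1)+o(1)$ at each prime \cite[\S3]{Ta1}. It follows that $p^{O(1)}O_{2m}\subset O_m[\xi]$. It also follows that a generator $\sigma$ of $\Gal(K_{2m}/K_{2m-1})$ satisfies $v(\alpha^{\sigma-1}-1)\geq1/p$. Applying $p^{O(1)}(\sigma-1)$ to $\alpha$ or $\beta$ multiplies both sides of \eqref{e:entry} by a scalar of bounded valuation. By bilinearity we may thus assume that $\alpha=\exp x$ and $\beta=\exp y$, with $x\in p^2O_m\xi^{j'}$ and $y\in p^2O_m\xi^j$.

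We now use Sen's explicit reciprocity law \cite{Sen1}. In a local field containing $\xi$, write $\beta=f(\varpi)$ and $\xi=h(\varpi)$, where $\varpi$ is a uniformiser and $f,h$ are polynomials with unramified integral coefficients. If $\alpha\equiv1\bmod p^2$, the law says that
\[
[\beta,\alpha]_{2m}=p^{-2m}\Tr\Big(\frac{\xi f'(\varpi)}{\beta h'(\varpi)}\log_p\alpha\Big).
\]
The fraction is the ratio of $d\beta/\beta=dy$ to $d\xi/\xi$ in the module of differentials, and $v(h'(\varpi))=O(1)$. The differentials of elements of $O_m$ are killed by its different, so they are divisible by $p^{m-O(1)}$. The fraction is therefore $\approx jy$. By skew-symmetry,
\[
\sum_g[g^{-1}\alpha,\beta]_{2m}\,g\approx-jp^{-2m}\sum_g\Tr(y\cdot g^{-1}x)\,g=-jp^{-2m}\sum_i\ell_i(\alpha)\ell_i(\beta)^* .
\]
Now $T_+(\ell_i(\beta)^*)=\sum_g\nu_b(g)\tau_i(gy)\bar g$. The sum over the coset $g\Gal(K_{2m}/K_m)$ vanishes unless $-j\kappa(\tau_ig)\equiv a\bmod p^m$, and then its $p^m$ terms are equal. Hence
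\[
-j\,p^{-m}T_+(\ell_i(\beta)^*)\equiv a\kappa(\tau_i)^{-1}\big(p^{-m}T_-\ell_i(\beta)\big)^\#\pmod{p^m}.
\]
The same summation shows that $p^m$ divides $T_\pm\ell_i(\alpha)$. This proves the claim.

Taking determinants in \eqref{e:entry} gives
\[
\kappa(\tau)T_+\pair u{u'}\approx a^d\big(p^{-md}T_+R_p(u)\big)\big(p^{-md}T_-R_p(u')\big)^\#.
\]
At $\fp\mid p$ the conductor of $\nu_b$ is $p^{2m}\fd_\fp^{-1}$, while that of any character of $G_m$ divides $p^m\fd_\fp^{-1}$. So \eqref{e:stat} and \eqref{e:uz} give
\[
T_\pm(u/z)=T_\pm(\Psi)\,\gamma_p(\nu_{\pm b})\rec(\pm b)^{-1}\,T_\pm R_p(u),
\]
where $b$ is viewed in $k_{(p)}^\times$. The numbers $p^{md}\gamma_p(\nu_{\pm b})$ are mutually inverse units. Moreover $\rec(b)^{-1}(\rec(-b)^{-1})^\#=(-a)^d\iota$. It follows that the difference $Y$ of the two sides of \eqref{e:goal} has $T_+(Y)\approx0$. Thus for each $\chi$ of finite order, $v(\chi\nu_b(Y))$ tends to infinity with $m$, uniformly in $a$. Lemma~\ref{l:max} for $\hat{\mathbb G}_m$ shows that $\chi(Y)=0$. Hence $Y=0$.
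\end{proof}

We also need the polar term at the trivial character.
\begin{lemma}\label{l:triv}
Suppose that $k$ has a single prime $\fp$ above $p$, of norm $q$. Let $s\in k_\fp^\times$, and let $u\in\Wd\cU$ have norm $\bar u\in\Wd\widehat{k_\fp^\times}$. The value of $(s-1)\Col(u)$ at the trivial character is
\[
(1-1/q)N\fd_\fp^{-1/2}\det(\log_p\tau_1,\dots,\log_p\tau_d,\ord_\fp)(\bar u\wedge s).
\]
\end{lemma}
\begin{proof}
Put $F=k_\fp$ and localise $\Lambda_F[1/p]$ at the trivial character. As $H^2(F,\Q_p)=0$, the complex $\cK$ becomes $[P\to\Lambda_F]$, where $P$ is the base change of the augmentation ideal of $G_F$. This module is free of rank $d+1$, with fibre $\Q_p\otimes\widehat{F^\times}$. A lift $\tilde s\in G_F$ gives an element $\tilde s-1$ of $P$ with fibre $s$ and image $s-1$. So in any infinite subtower we have $(s-1)u/z=(u\wedge(\tilde s-1))/z$, up to a fixed sign. The required value is thus $J(\bar u\wedge s)$, for a linear form $J$ on a one-dimensional space which does not depend on the tower.

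We compute $J$ in the unramified $\Z_p$-tower, taking $s=\varpi$ and $u$ a wedge of norm-coherent units. There $R_p(u)$ is a bounded measure, and for $\chi\neq1$
\[
\chi\big((\varpi-1)\Col(u)\big)=\chi(\varpi\fd_F)N\fd_F^{-1/2}(1-\chi(\varpi)/q)\,\chi(R_p(u)).
\]
The identity therefore extends to $\chi=1$. Every principal unit of $F$ is a universal norm in this tower, so this determines $J$.
\end{proof}

\section{The Map $\fs_{K/k,S}$ and Fitting Ideals}\label{s:fitt}
Let $X_K$ be the Galois group of the maximal abelian pro-$p$ extension of $K$ unramified outside $S$, and put $R=\Z_pG^-$. Reciprocity identifies $\Q_p\otimes U^1(K_{(p)})^-$ with $\Q_p\otimes X_K^-$. So $\fs$ extends to $\Wd X_K^-$.
\begin{prop}\label{p:fitt}
For all $x_1,\dots,x_d\in X_K^-$, the element $\fs(x_1\wedge\dots\wedge x_d)$ generates the ideal $\Fitt_R(X_K^-/\sum Rx_i)$. In particular $IC(K/k,S,p)$ holds.
\end{prop}
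\begin{proof}
By Poitou-Tate duality the perfect complex $R\Gamma_c(O_{K,S},\Z_p(1))^-$ is $X_K^-[-2]$, and there is an exact sequence $0\to R^r\xrightarrow{B}R^{r+d}\to X_K^-\to0$. The Fitting ideal is generated by $\det(B|x)$, where we adjoin lifts of the $x_i$ as columns. Hence $\fs(x)=y_K\det(B|x)$ for some $y_K\in(\Q_pG^-)^\times$ independent of $x$. We must show that $y_K\in R^\times$.

Adding a prime $\fq$ to $S$ multiplies $\fs$ by $1-\sigma_\fq/N\fq$, where $\sigma_\fq$ is the Frobenius. It also extends $X_K^-$ by $R/(1-\sigma_\fq/N\fq)$. So the class of $y_K$ modulo $R^\times$ is independent of $S$. For a larger CM field $K'$, the module of coinvariants of $X_{K'}^-$ is $X_K^-$. So the class of $y_{K'}$ projects to that of $y_K$.

Let $\Sigma$ be the set of primes above $p$ which ramify in $K$. Call an odd $\chi$ \emph{admissible for $K$} if it is non-trivial on the decomposition group of each $\fp\in\Sigma$.

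\emph{Step 1: $y_K$ agrees with a unit of $\cO G^-$ at all admissible characters.} Let $\Sigma'$ be the set of finite places in $S$ not above $p$. We may assume that it contains two unramified primes with different residue characteristics. Put $K_\fp=K\otimes_kk_\fp$ and
\[
\cN=\bigoplus_{\fp\in\Sigma}R\Gamma(K_\fp,\Z_p(1))^-\oplus\bigoplus_{\fp\mid p,\ \fp\notin\Sigma}U^1(K_\fp)^-[-1].
\]
Let $\cC$ be the minus Selmer complex with these local conditions above $p$ and the zero condition at $\Sigma'$. There is an exact triangle $X_K^-[-2]\to\cC\to\cN$ of perfect complexes. Since $H^0(\cC/p)=H^3(\cC)=0$ and the Euler characteristic vanishes, $\cC$ is represented by a square matrix $A$ in degrees $1$ and $2$.

Let $K^\times_{\Sigma'}$ be the group of elements congruent to $1$ at all primes above $\Sigma'$. By Kummer theory, $H^1(\cC\otimes^L\Q_p/\Z_p)$ is the subgroup of $(K^\times_{\Sigma'}\otimes\Q_p/\Z_p)^-$ killed by the valuations outside $\Sigma\cup\Sigma'$. Its Pontryagin dual is the minus $p$-part of the Selmer module $\mathrm{Sel}_\Sigma^{\Sigma'}(K)$ of \cite{DK}. Theorem~3.3 of that paper computes the Fitting ideal of this module. It says that, after scaling by $R^\times$, all odd $\chi$ satisfy
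\[
\chi(\det A)=L(0,\chi^{-1})\prod_{\fp\in\Sigma}(1-\chi^{-1}(\fp))\prod_{\fq\in\Sigma'}(1-\chi^{-1}(\fq)N\fq).
\]

Choose a basis $z_\cN=\bigwedge z_\fp$ of $\det^{-1}\cN$. For admissible $\chi$ the complex $\cC_\chi$ is acyclic. The triangle then shows that $\chi(y_K)=\chi(\fs(z_\cN))/\chi(\det A)$, up to a unit of $R$ independent of $\chi$. By \eqref{e:Fminus}, this quotient is $(-1)^d$ times a product of local factors. Each factor is the value at $\chi$ of a unit of $\cO G$, as follows.
\begin{itemize}
\item At $\fp\in\Sigma$ the factor is $\gamma_\fp(\chi)R_p(z_{\fp,\chi})$, and Theorem~\ref{t:rec} applies.
\item At the other $\fp\mid p$ it is $\varepsilon_\fp(\chi)(1-\chi(\fp)/N\fp)R_p(z_{\fp,\chi})$. The principal units and $\fp O_{K_\fp}$ have filtrations with the same cohomologically trivial graded pieces, and the logarithm identifies the deep terms. So it identifies their determinants. A normal integral basis has unit resolvent, so $R_p(z_\fp)$ is a unit times $N\fp\,N\fd_\fp^{1/2}$. This suffices, as $N\fp-\sigma_\fp$ is a unit.
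\item At $\fq\in\Sigma'$ it is $I_{\max(a,1)}(\chi)$, where $a$ is the conductor exponent of $\chi$. Wild inertia at $\fq$ has order prime to $p$, so $\max(a,1)$ is constant on each local factor of $\cO G$. The integral thus defines an element of $\cO G$ whose values are all units.
\item At $w\notin S$ it is $\chi(\fd_w)N\fd_w^{-1/2}$.
\end{itemize}

\emph{Step 2: the remaining characters.} Let $N$ be large. By Chebotarev's theorem there is a prime $l\equiv1\bmod p^N$, unramified in $K$, modulo which $p$ is not a $p$th power. Let $M$ be the compositum of $k$ with the subfield of degree $p^N$ in $\Q(\mu_l)$. Then $M/k$ is cyclic and unramified above $p$, and its decomposition groups there have index at most $d$. Lift $y_K$ to $y_{KM}$, and let $y'$ be the unit given by Step~1 for $KM$.

Fix an odd character $\chi$ of $G$, cutting out $K^\chi$. Let $y''$ be the unit given by Step~1 for $K^\chi M$ and the projection of $y_{KM}$. For every character $\phi$ of $\Gal(M/k)$, the character $\chi\phi$ is admissible for $K^\chi M$. It is also admissible for $KM$ if $\phi$ has order greater than $d|G|$. So $\phi\mapsto\chi\phi(y')-\chi\phi(y'')$ is given by an element of $\cO\Gal(M/k)$ which vanishes at all such $\phi$. This element is an integral multiple of the norm element of a subgroup of order $p^{N-O(1)}$. Taking $\phi=1$ gives $\chi(y')\equiv\chi(y_K)$ modulo $p^{N-O(1)}$.

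Letting $N\to\infty$, we see that $y_K$ is a limit of units of $\cO G^-$. Hence $y_K\in R^\times$.
\end{proof}

\section{Proofs of the Main Results}\label{s:pf}
\begin{proof}[Proof of Theorem~\ref{t:main}]
The IC is in Proposition~\ref{p:fitt}. Put $X=\varprojlim X_{K_m}^-$. By the same proposition, the maps $\fs_{K_m/k,S}$ have a limit $\fs_\infty:\Wd X\to\Lambda^-$, and
\begin{equation}\label{e:fittinf}
\fs_\infty(x_1\wedge\dots\wedge x_d)\in\Fitt_{\Lambda^-}\big(X/\textstyle\sum\Lambda x_i\big).
\end{equation}

Let $E_m=\Z_p\otimes U_S(K_m^+)$. For $\epsilon\in E_m$ and $x\in X$, define $[\epsilon,x]\in\Z_p$ by $\xi_{p^j}^{[\epsilon,x]}=(\epsilon^{1/p^j})^{1-x}$ for all $j$. Define $\pair\epsilon x$ as in \eqref{e:pair}. By skew-symmetry of the Hilbert symbol, this agrees with \eqref{e:pair} when $x$ comes from $\cU$. Kummer theory and inflation-restriction identify $E_m$ with $\Hom_{\Gal(K_\infty/K_m)}(X,\Z_p(1))$. The other terms of the inflation-restriction sequence lie in the minus part. So $\Hom(E_m,\Z_p)$ is the torsion-free quotient of $X\otimes_{\Lambda,\#}\Z_pG_m^+$, and the form $\fs_\infty^\#$ descends to it. There is thus a unique element $\eta_m^{(p)}$ of $\Q_p\otimes\Wd E_m$ such that
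\begin{equation}\label{e:def}
\kappa(\tau)\pair{\eta^{(p)}_m}{x}=\fs_\infty(x)^\#\quad\text{in }\Z_pG_m^+,\qquad\text{for all }x\in\Wd X.
\end{equation}
It lies in $\Z_p\Lambda_{0,S}$ because the right side is integral. This defines $\eta^{(p)}_{K_m^+/k,S}$, compatibly with norms.

For (i), take $m=n+1$ and lift the images of $u_1,\dots,u_d$ in $X_K^-$ to elements $x_j\in X$. The maps $[\,\cdot\,,x_j]$ serve as the lifts $f_j$ of \S\ref{s:hilb}. Now reduce \eqref{e:def} modulo $p^{n+1}$ and apply $\#$.

For (ii), note that $X_{\kappa\chi^{-1}}$ has dimension $r_S(\chi)$. If this exceeds $d$, then $\kappa\chi^{-1}$ kills the ideal in \eqref{e:fittinf}. So $\chi$ kills the right side of \eqref{e:def}.

For (iii) we use the element $\Theta\in Q(\Lambda)^-$ of Deligne and Ribet~\cite{DR}. It has $\chi(\Theta)=L_S(0,\chi^{-1})$ for odd $\chi$ of finite order. If $\chi$ is even and $\kappa_1=\exp\circ\log_p\circ\,\kappa$, then $(\chi\kappa_1^{y})(\Theta^\#)=L_{p,S}(1-y,\chi)$. By \eqref{e:Fminus} and Theorem~\ref{t:rec}, every $u'\in\Wd\cU^-$ satisfies
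\[
\fs_\infty(u')=(-1)^d\gamma'\,\Theta\Col(u')
\]
at all but finitely many characters of finite order. By Lemma~\ref{l:max} it does so identically. Put $\mathcal L=\iota(\gamma'\Theta)^\#$. Theorem~\ref{t:rec} now gives
\begin{equation}\label{e:key}
\fs_\infty(u')^\#\Col(u)=\kappa(\tau)\pair u{u'}\,\mathcal L\qquad\text{for all }u\in\Wd\cU.
\end{equation}

Let $\chi$ be an even character of $G$ with $r_S(\chi)=d$, and let $V$ be the image of $\cU_\chi$ in $(\widehat{K_{(p)}^\times})_\chi$. If $\chi\neq1$, then $\chi$ is generic and $V$ is the whole space. If $\chi=1$, then $S$ has a single finite place $\fp$, and the norm identifies $V$ with the kernel of $\log_pN_{k_\fp/\Q_p}$. In both cases $V$ has dimension $d$ and contains the image of $(U_S)_\chi$. Choose $u$ mapping to a basis $u_\chi$ of $\Wd V$, and let $\lambda u_\chi$ be the image of $\eta^{(p)}_\chi$.

The pairing \eqref{e:pair} has finite left kernel, since $H^1(\Gamma,\Z_p(1))$ is finite for open $\Gamma\subset\Z_p^\times$. So we can choose $u'$ with $\chi(\pair u{u'})\neq0$. By \eqref{e:def}, $\chi(\fs_\infty(u')^\#)=\lambda\kappa(\tau)\chi(\pair u{u'})$.

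Suppose that $\chi\neq1$. Then \eqref{e:key} gives $\lambda\chi(\Col(u))=\chi(\mathcal L)$, that is,
\[
\gamma_p(\chi)\,\chi(R_p(\eta^{(p)}))=\chi(\iota)\gamma'(\kappa\chi^{-1})L_{p,S}(1,\chi).
\]
We have $\chi(R_p(\eta^{(p)}))=t_\chi\Omega(\chi)\chi(R_\infty(\eta))$. Comparison with \eqref{e:Fplus} proves (iii).

Suppose that $\chi=1$, and put $q=N\fp$. Let $R'_p=\det(\log_p\tau_1,\dots,\log_p\tau_{d-1},\ord_\fp)$ and define $R'_\infty$ likewise. Then $R'_p=\Omega(1)R'_\infty$ on the $S$-units of $k$. Bars will denote norms from $K$ to $k$. Choose $s\in U^1(k_\fp)$ with $\log_pNs=-\log_p\kappa(s)\neq0$. Multiply \eqref{e:key} by $s-1$ and evaluate at the trivial character. In the determinant of Lemma~\ref{l:triv}, replace the row $\log_p\tau_d$ by $\log_pN$, which vanishes on $V$. We get
\[
-(1-1/q)N\fd_\fp^{-1/2}\log_p(Ns)\,R'_p(\bar\eta^{(p)})=\log_p(Ns)\,\gamma'(\kappa)L^*_{p,S}(1,1).
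\]
Here $\gamma'(\kappa)=\prod_{w\nmid p}N\fd_w^{1/2}$. So if $d_k$ is the discriminant of $k$, then
\[
(1-1/q)R'_p(\bar\eta^{(p)})=-\sqrt{d_k}\,L^*_{p,S}(1,1).
\]
The functional equation of $\zeta_k$ gives $(1-1/q)R'_\infty(\bar\eta)=-\sqrt{d_k}\,L^*_S(1,1)$, and (iii) follows.
\end{proof}

The next two proofs use the following observation. If $\Omega(\chi)=0$, then $(U_S)_\chi\to(\widehat{K_{(p)}^\times})_\chi$ is not injective. If $r_S(\chi)=d$ and $PS(\chi)$ holds, then $(t_\chi-1)\Omega(\chi)=0$ by Theorem~\ref{t:main}(iii). Hence
\begin{equation}\label{e:obs}
\eta_\chi-\eta^{(p)}_\chi\text{ maps to zero in }\Wd(\widehat{K_{(p)}^\times})_\chi\text{ if }PS(\chi)\text{ holds or }r_S(\chi)>d.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{t:tower}]
By Theorem~\ref{t:main}, (ii) implies (i) and (iii). Decomposition groups of finite places are open in $\cG$, so (iii) implies (iv).

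The differences $\eta_{K_m^+/k,S}-\eta_m^{(p)}$ are norm-compatible \cite[\S5]{So} and lie in the $p$-adic Rubin lattices. Pairing with them defines a $\#$-linear map $f:\Wd X\to\Lambda^+$, and (ii) says that $f=0$. Let $u\in\Wd\cU^1$. If (i) holds, then $f(u)$ vanishes in $(\Z/p^m)G_m$ for every $m$, by Theorem~\ref{t:main}(i). If (iv) holds, then $f(u)$ vanishes at all but finitely many characters of finite order, by \eqref{e:obs}. In either case $f(u)=0$. The quotient of $X$ by the image of $\cU^1$ is $\Lambda$-torsion, by Iwasawa's theorem on class groups and because the primes in $S$ are finitely decomposed. Hence $f=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:level}]
If Leopoldt's Conjecture holds for $K^+$, then every $t_\chi$ is $1$ and $\eta=\eta^{(p)}$. Suppose instead that no prime above $p$ splits in $K=K^+(\mu_p)$. Then the $p$-completion of $(K^+\otimes\Q_p)^\times$ is $\Z_p$-free. So the lifts $f_j$ of \S\ref{s:hilb} can be chosen to factor through it. By \eqref{e:obs}, $H_{K/k,n}(\eta-\eta^{(p)},\theta)=0$ for every $\theta$. In both cases the CC follows from Theorem~\ref{t:main}(i).
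\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:cases}]
We check the assumptions of Theorem~\ref{t:level}. If $K/\Q$ is abelian, Leopoldt's Conjecture holds by Brumer's theorem. Also $PS(\chi)$ holds for all even $\chi$ by \cite[\S6]{JN}, where it is deduced from Leopoldt's formula for $L_p(1,\chi)$.

Colmez's residue formula \cite{Co} says that $PS(1)$ holds over every totally real field, whether or not $\Omega(1)=0$. This gives (a).

The quantities in $PS$ extend to Artin characters, are multiplicative in sums and are invariant under induction \cite[\S4]{JN}. In (b) and (c), each non-trivial even $\chi$ induces to $\Q$ as $\mathrm{Ind}_M^\Q1-\mathrm{Ind}_{M'}^\Q1$, with $M$ and $M'$ totally real and $M'/\Q$ abelian. For $\chi$ of order $2$, take $M=K^\chi$ and $M'=k$. For order $3$, take a cubic subfield and $\Q$. For order $4$, take a non-normal quartic subfield and its quadratic subfield. The two sides of Colmez's formula for $M'$ are non-zero, by Brumer's theorem. Dividing the formula for $M$ by that for $M'$ gives $PS(\chi)$.
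\end{proof}

\end{document}
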